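\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}

\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bE}{\mathbf{E}}
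\newcommand{\ol}{\overline}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}

\title{Molino's description in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Carri\`ere proved that the structural Lie algebra of a Riemannian flow on a closed manifold is abelian. When the leaves are surfaces, compact algebras and some simple algebras of real rank one also occur. We prove that higher rank never occurs: every simple subalgebra of the structural Lie algebra of a two-dimensional Riemannian foliation on a closed manifold has real rank at most one. The same is shown for the structural local group of an equicontinuous foliated space of dimension two. Nothing is assumed about the topology of the leaves or the holonomy group. We also prove that a foliation of a closed manifold by hyperbolic surfaces has compact leaves if it is transversely modeled on an irreducible symmetric space of noncompact type and higher rank. These results can be seen as a foliated version of the Farb--Kaimanovich--Masur theorem, in which neither a closed surface nor a lattice is given.
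\end{abstract}

\maketitle

\tableofcontents

\addtocontents{toc}{\protect\setcounter{tocdepth}{1}}

\section{Introduction}\label{s: intro}

Molino's theory \cite{Molino} attaches to every Riemannian foliation on a closed connected manifold a minimal Lie foliation of the same dimension. Its Lie algebra is called the structural Lie algebra, and it governs the way the leaves accumulate in their closures. Following a suggestion of Ghys \cite{Ghys88}, \'Alvarez L\'opez and Moreira Galicia \cite{AM} extended this description to equicontinuous foliated spaces, where the Lie algebra is replaced by a structural local group. \'Alvarez L\'opez and Barral Lij\'o \cite{AB} sharpened their result, and showed that the structural local group acts on the resulting foliated space, up to leafwise homotopies.

These descriptions lead to the problem of understanding which transverse structures can occur, which is a main theme of \cite{Ghys88}. For leaves of dimension one, Carri\`ere \cite{Carriere} proved that the structural Lie algebra is abelian, and Epstein \cite{Epstein} described the transversely hyperbolic flows. In higher dimension, the rigidity theorems of Zimmer \cite{Zimmer88} and Meigniez and Nozawa \cite{MN} treat leaves that are locally symmetric of noncompact type, without hyperbolic plane factors. The exclusion is necessary: Hector, Matsumoto and Meigniez \cite{HMM} constructed a minimal Lie $\PSL(2,\R)$-foliation by hyperbolic surfaces whose holonomy group does not come from any homogeneous foliation (see \cite[Section~2]{MN}). So dimension two lies outside both theories.

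In this paper we prove a counterpart of Carri\`ere's theorem in dimension two. The terminology is recalled in Section~\ref{s: prelim}.

\begin{mainthm}\label{mt: Riemannian}
Let $\FF$ be a Riemannian foliation of dimension two on a closed connected manifold. Then every simple subalgebra of its structural Lie algebra has real rank at most one.
\end{mainthm}

For instance, no closed manifold has a minimal Lie $\SL(3,\R)$-foliation by surfaces. Real rank one does occur, and $\SL(3,\R)$ occurs with leaves of larger dimension (Section~\ref{ss: homogeneous}). The theorem has the following topological version.

\begin{mainthm}\label{mt: equicontinuous}
Let $X$ be a $C^\infty$ foliated space of dimension two that is compact, minimal and equicontinuous. Assume strong quasi-analyticity for its holonomy pseudogroup and for the closure of this pseudogroup, so that Molino's description of $X$ is defined. Then no simple Lie group of real rank at least two embeds locally in the structural local group of $X$.
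\end{mainthm}

The next result does not assume minimality. A leaf is called \emph{hyperbolic} if its universal covering is conformally a disk; on a compact space, this does not depend on the metric.

\begin{mainthm}\label{mt: symmetric}
Let $\FF$ be a foliation by hyperbolic surfaces on a closed connected manifold, transversely modeled on an irreducible Riemannian symmetric space of noncompact type and rank at least two. Then all leaves of $\FF$ are compact.
\end{mainthm}

This is false for foliations by Euclidean planes (Section~\ref{ss: planes}).

The three theorems follow from a statement about groups acting on the circle $S$. Let $T\subset S^3$ be the space of ordered triples of distinct points. Any homeomorphism $\R P^1\to S$ identifies $T$ with $\PGL(2,\R)$, and so transports to $T$ a Haar measure of this group, fixed once and for all. The measures obtained in this way will be called \emph{Liouville measures}. Let $G=L\times K$, where $L$ is a connected, simply connected Lie group and $K$ is a compact metrizable group. A \emph{circle development} over $G$ consists of a countable group $\Pi$, a homomorphism $\rho:\Pi\to G$ and an action of $\Pi$ on $S$ by homeomorphisms, such that:
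\begin{enumerate}[(D1)]
\item the action $\gamma(u,t)=(\rho(\gamma)u,\gamma t)$ on $G\times T$ is free, proper and cocompact;
\item there is a Borel family of Liouville measures $\nu_u$ ($u\in G$) satisfying $\gamma_*\nu_u=\nu_{\rho(\gamma)u}$.
\end{enumerate}

\begin{mainthm}\label{mt: circle}
Consider a circle development over $G$, and a continuous epimorphism $\varpi$ of $G$ onto a connected center-free simple Lie group $\ol G_1$ of real rank at least two. Then the kernel of the action of $\Pi$ on $S$ has Zariski dense image in $\ol G_1$ by $\varpi\rho$. Moreover $\varpi$ is trivial on the identity component of $\ol{\rho(\Pi)}$.
\end{mainthm}

When the foliation is a surface bundle, Theorem~\ref{mt: circle} gives the case of uniform lattices in simple groups of the theorem of Kaimanovich--Masur and Farb--Masur \cite{KM,FM}, according to which higher rank lattices have finite image in mapping class groups (Section~\ref{ss: bundles}). That theorem and its cocycle version \cite{GHL} use a surface of finite type and a finite invariant measure. For a minimal foliation, the leaves may have infinite type, and $\rho(\Pi)\backslash G$ is not even a standard Borel space.

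We work instead with the compact space $Z=\Pi\backslash(G\times T)$, on which $G$ acts on the right. This action is only continuous. The proof has three steps.
\begin{enumerate}[(a)]
\item A minimal parabolic subgroup preserves a probability measure on $Z$ with bounded density in the direction of $G$. The bound comes from the Farey tessellation. The three points of a triple give three Lyapunov exponents for this measure (Section~\ref{s: exponents}).
\item A root that does not resonate with these exponents gives more invariance. It follows that the higher rank factor preserves the measure (Section~\ref{s: invariant}).
\item Using property (T), the invariant measure yields a subgroup of $\Pi$ that is a lattice in a locally compact group (Section~\ref{s: lattices}). The theorem of Deroin and Hurtado \cite{DH} on actions of lattices on the line then produces the kernel (Section~\ref{s: proofs}).
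\end{enumerate}

Several ideas are taken from earlier work. The action of $G$ on the ideal boundaries of the leaves is used in \cite{MN}, and the invariant random Farey tessellation appears in \cite{CW}. Lipschitz coordinates for topological actions on the circle come from \cite{DKN}, and Lyapunov exponents in such coordinates are used in \cite{DH}. Step (b) follows the principle ``non-resonance implies invariance'' of Brown, Rodriguez Hertz and Wang \cite{BRHW}, which has its roots in \cite{Ledrappier}. Their proof needs a smooth action fibered over a homogeneous space, and we have neither. We replace it with a direct comparison of two estimates of mutual information, which also handles the root system $A_2$, where all positive roots could be resonant. The almost invariant vectors of step (c) are modeled on those of Zimmer \cite{Zimmer91} for smooth actions.

We do not determine which algebras of real rank one occur in Theorem~\ref{mt: Riemannian}; see Section~\ref{ss: open problems}.

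\section{Preliminaries}\label{s: prelim}

\subsection{Molino's description and the transverse action}\label{ss: Molino}

We use the terminology of \cite[Section~2]{AB}. For a locally compact metrizable local group $G_0$, a \emph{$G_0$-foliated space} is a foliated space whose local transversals are open in $G_0$, and whose elementary holonomy transformations are local left translations. Lie foliations are the examples where $G_0$ is a Lie group and the space is a manifold.

If $X$ is as in Theorem~\ref{mt: equicontinuous} and $G_0$ is its structural local group, then there is a compact minimal $C^\infty$ $G_0$-foliated space whose leaves cover those of $X$ \cite[Theorem~1 and Proposition~5.1]{AB}. If $\FF$ is as in Theorem~\ref{mt: Riemannian}, then there is a minimal Lie foliation on a closed manifold, modeled on the structural Lie algebra, whose leaves cover leaves of $\FF$ \cite{Molino}.

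Let $X$ be a compact $C^\infty$ $G_0$-foliated space which is either minimal or a Lie foliation on a closed connected manifold. There are an identity neighborhood $O\subset G_0$ and a $C^\infty$ foliated map $X\times O\to X$, $(x,g)\mapsto\phi^g(x)$, with the following properties:
\begin{enumerate}[(T1)]
\item every $\phi^g$ is a foliated diffeomorphism, and $\phi^e=\id_X$;
\item $\phi^h\phi^g$ is leafwise homotopic to $\phi^{gh}$ for $g$ and $h$ near $e$;
\item $\phi^g$ induces the right translation by $g$ on the local transversals.
\end{enumerate}
This is the structural right local transverse action of \cite[Proposition~6.6 and Section~6.3]{AB}. For a Lie foliation, it is obtained by lifting the left invariant vector fields to a complement of the leaves.

The local group $G_0$ is locally isomorphic to a locally compact group \cite{DG}. So it has arbitrarily small identity neighborhoods that are direct products $V\times K$, where $K$ is a compact group and $V$ is an identity neighborhood in a connected, simply connected Lie group $L$ \cite{Glushkov}. We choose $V\times K$ so small that (T2) holds on it, and put $G=L\times K$. For Lie foliations we take $K$ trivial. Since $L$ is simply connected, any local action of $V\times K$ by bijections of a set extends to an action of $G$.

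\subsection{Semisimple groups and lattices}\label{ss: groups}

Let $\varpi:G\to\ol G_1$ be as in Theorem~\ref{mt: circle}. Let $R$ be the radical of $L$. A Levi subalgebra of the Lie algebra $\fl$ of $L$ has a simple ideal $\fs$ that maps isomorphically to the Lie algebra of $\ol G_1$. Let $G_1\subset L$ be the corresponding connected subgroup, and let $N\subset G_1R$ be its normal closure, which is closed and unimodular. Fix a maximal split abelian subalgebra $\fa\subset\fs$, with restricted roots $\Sigma$, positive roots $\Sigma^+$ and root spaces $\fs_\alpha$. Put $A=\exp\fa$. Let $P$ be the product of $R$ and the identity component of the minimal parabolic subgroup of $G_1$ defined by $\Sigma^+$. This group is connected and amenable.

The action of $\fa$ on $\fl$ is diagonalizable over $\R$. By Mautner's lemma, in a unitary representation of a connected subgroup of $L$ containing $A$, every $A$-invariant vector is fixed by the nonzero weight spaces of that subgroup. The nonzero weight spaces of $\fl$ generate the Lie algebra of $N$. Since $G_1$ has property (T) \cite{BHV}, it follows that $N$ has property (T). Hence every measurable real cocycle of an ergodic probability preserving action of $N$ is a coboundary \cite[Theorem~9.1.1]{Zimmer84}.

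In this paper, a \emph{higher rank lattice} is an irreducible lattice in a connected center-free semisimple Lie group, without compact factors, that has a simple factor of real rank at least two. Its subgroups of finite index are again higher rank lattices.

\begin{prop}[{\cite{Margulis}, \cite[Theorem~3.1]{Ghys99}, \cite[Theorems~1.3 and~1.5]{DH}}]\label{p: list}
Every higher rank lattice $\Lambda$ has the following properties:
\begin{enumerate}[(i)]
\item\label{i: ab} $\Lambda$ is finitely generated and Zariski dense, and has finite abelianization.
\item\label{i: line} Every orientation preserving action of $\Lambda$ on $\R$ is trivial.
\item\label{i: circle} Every orientation preserving action of $\Lambda$ on $S$ has finite image.
\end{enumerate}
\end{prop}

The cited form of \eqref{i: circle} has an exception when $\PSL(2,\R)$ is a factor of the ambient group. This cannot happen here: by Margulis' arithmeticity theorem, all simple factors have the same absolute type.

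\begin{prop}[{\cite[Chapters~III and~VIII]{Raghunathan}, \cite{Geng}}]\label{p: radical}
Let $\Delta$ be a lattice in a connected Lie group. Its image in the quotient by the amenable radical is a lattice, and the kernel of this projection of $\Delta$ is virtually polycyclic.
\end{prop}

Here the amenable radical is the largest closed amenable normal subgroup. The quotient by it is semisimple, center-free and without compact factors.

\subsection{Information}\label{ss: information}

We write $\bE$, $\bH$ and $\bI$ for expectation, Shannon entropy and mutual information. We use the chain rule, and Pinsker's inequality in the following form. Let $x,y,o$ be random variables, and let $W$ be a function of $(y,o)$ with $|W|\le1$. Then
\begin{equation}\label{Pinsker}
\bI(x;o\mid y)\ge\tfrac12\Big(\bE\big|\bE[W\mid x,y]-\bE[W\mid y]\big|\Big)^2 .
\end{equation}

\begin{lem}\label{l: sublinear}
Let $s$, $u_j$ and $\xi_j$ ($j\in\Z$) be random variables with values in standard Borel spaces, such that the process $(s,u_j,\xi_j)_j$ is stationary and $\xi_j$ takes finitely many values. Suppose that $u_j$ and $u_{j+1}$ determine each other once $\xi_j$ is given, and that $\bI(s;u_0)<\infty$. Then $\bI(s;u_0,\xi_{-n},\dots,\xi_n)=o(n)$.
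\end{lem}

\begin{proof}
Let $\cA_j$ be the $\sigma$-algebra generated by $u_0,\xi_{-j},\dots,\xi_{-1}$, and let $\cA=\bigvee_j\cA_j$. Using the hypotheses and the chain rule,
\[
\bI(s;u_0,\xi_{-n},\dots,\xi_n)=\bI(s;u_0,\xi_0,\dots,\xi_{2n})=\bI(s;u_0)+\sum_{j=0}^{2n}\bI(s;\xi_0\mid\cA_j).
\]
The terms of the sum are $\bH(\xi_0\mid\cA_j)-\bH(\xi_0\mid\cA_j,s)$, and they converge to $\bI(s;\xi_0\mid\cA)$.

The conditional law of $s$, given the whole process $(u_j,\xi_j)_j$, is a shift invariant function of that process. A bounded invariant function is an $L^1$ limit of functions of finitely many terms, and these terms can be shifted to negative times. So the conditional law is $\cA$-measurable, up to null sets. Hence $\bI(s;\xi_0\mid\cA)=0$.
\end{proof}

\section{Circle developments}\label{s: developments}

Let $X$, $\phi$ and $G=L\times K$ be as in Section~\ref{ss: Molino}, with leaves of dimension two. By (T1) and (T2), $G$ acts on the right on the set of leaves. By (T3), the union of the leaves in an orbit is open. Since $X$ is connected, the action is transitive. Every $\phi^g$ is bi-Lipschitz on the leaves, and therefore all leaves have universal coverings of the same conformal type.

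Fix a leaf $\LL$ and a point $x\in\LL$, and let $\Gamma\subset G$ be the stabilizer of $\LL$. The map $g\mapsto\phi^g(x)$ identifies an identity neighborhood of $G$ with a transversal. Two of its points lie in the same leaf just when they lie in the same coset $\Gamma g$. Thus $\Gamma$ is countable, and it is dense if $X$ is minimal.

\begin{prop}\label{p: parabolic}
If $X$ is minimal and its leaves are not hyperbolic, then $L$ is amenable.
\end{prop}

\begin{proof}
The leaves carry no nonconstant bounded harmonic functions. So the equivalence relation that they define on a transversal is amenable for the Haar measure \cite{CFW,Kaimanovich}. Hence the action of $\Gamma$ on $G$ by left translations is amenable. By a theorem of Breuillard and Gelander \cite{BG}, a countable subgroup with this property has a relatively open amenable subgroup. The closure of this subgroup is amenable and open in $G$, and so it contains $L$.
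\end{proof}

\begin{prop}\label{p: development}
If the leaves are hyperbolic, then there is a circle development over $G$ with $\rho(\Pi)=\Gamma$. If moreover $\Gamma$ is closed in $G$, then $\LL$ is compact.
\end{prop}

\begin{proof}
By Candel's theorem \cite{Candel}, $X$ has a leafwise metric of curvature $-1$. Let $Z$ be the compact space of its leafwise orthonormal frames. Let $S$ be the ideal boundary of the universal covering of $\LL$. A triple $t\in T$ determines a frame, based at the foot of the perpendicular from $t_3$ to the geodesic $t_1t_2$, and pointing to $t_2$ and $t_3$. Denote its projection to $Z$ by $[t]$. This identifies $\pi_1(\LL)\backslash T$ with the space of frames of $\LL$, and the same applies to every leaf.

For $g\in V\times K$, the map $\phi^g$ lifts to bi-Lipschitz maps between universal coverings of leaves. Their boundary values define a bijection $z\mapsto zg$ of $Z$. By compactness, the lifted tracks of a leafwise homotopy have bounded diameter, so (T2) shows that this is a local action. Use frames to identify the universal coverings with the hyperbolic plane. Then the lifts are uniformly bi-Lipschitz and depend continuously on $(z,g)$, and so do their boundary values, by the Morse lemma. We obtain a continuous right action of $G$ on $Z$.

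Define $\Phi:G\times T\to Z$ by $\Phi(u,t)=[t]u$. It is surjective because $G$ is transitive on the leaves. By (T3), the transverse coordinate of $\Phi(u,t)$ determines $u$ continuously when $u$ is near $e$ and $t$ is near a given triple. It follows that $\Phi$ is a local homeomorphism along $\{e\}\times T$, and hence everywhere. Let
\[
\Pi=\{\,(g,h)\in G\times\Homeo(S)\mid [ht]g=[t]\ \text{for all}\ t\in T\,\},
\]
and let $\rho$ be the first projection. The group $\Pi$ preserves the fibers of $\Phi$. Every $g\in\Gamma$ acts on the frames of $\LL$ through a homeomorphism of $S$, which may be composed with any covering transformation. So $\rho(\Pi)=\Gamma$, and $\Pi$ is transitive on the fibers of $\Phi$. The kernel of $\rho$ is $\pi_1(\LL)$, which acts freely on $T$. Thus $\Pi$ is countable and acts freely. The action is proper and cocompact, because the quotient map $\Phi$ is a local homeomorphism onto a compact Hausdorff space. This proves (D1).

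Each $u\in G$ identifies $S$ with the ideal boundary of the universal covering of $\LL u$, uniquely up to covering transformations. Let $\nu_u$ be the Liouville measure given by the hyperbolic metric of $\LL u$. These measures satisfy (D2).

Finally, the preimage by $\Phi$ of the frames of $\LL$ is $\Gamma\times T$. So $\LL$ is closed in $X$ if $\Gamma$ is closed.
\end{proof}

\section{Lyapunov exponents}\label{s: exponents}

In Sections~\ref{s: exponents}--\ref{s: lattices}, fix a circle development and $\varpi$ as in Theorem~\ref{mt: circle}, with the notation of Section~\ref{ss: groups}. The group $G$ acts on $Z=\Pi\backslash(G\times T)$ by right translations in the first factor. We identify $Z$ with a relatively compact Borel fundamental domain $\DD\subset G\times T$. For $z=(u,t)\in\DD$ and $g\in G$, let $\gamma(z,g)\in\Pi$ be defined by
\[
zg=\gamma(z,g)\,(ug,t)\in\DD .
\]
Then $\gamma(z,gh)=\gamma(zg,h)\,\gamma(z,g)$, and $\gamma(z,g)$ takes finitely many values when $g$ ranges over a compact set. A probability measure $m$ on $Z$ lifts to a $\Pi$-invariant Radon measure $\tilde m$ on $G\times T$.

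\subsection{Measures with bounded density}\label{ss: bounded density}

Let $\lambda$ be a left Haar measure of $G$. We say that $m$ has \emph{bounded density} if the distribution of $u$, for $(u,t)\in\DD$ distributed according to $m$, is at most a constant multiple of $\lambda$.

\begin{lem}\label{l: Farey}
For every relatively compact $C\subset T$, there is a constant $c(C)$ such that $\nu(C)\le c(C)$ for all Liouville measures $\nu$.
\end{lem}

\begin{proof}
Say that two triples overlap if the interiors of their ideal triangles meet. This depends only on the cyclic order of the vertices. Every point of $T$ has a neighborhood $U$ whose triples overlap pairwise. Under any identification $T\equiv\PGL(2,\R)$ as in the definition of Liouville measures, a coset $h\PGL(2,\Z)$ consists of the ordered triangles of the image by $h$ of the Farey tessellation. So $U$ meets every such coset in at most $6$ points. Hence $\nu(U)$ is at most $6$ times the covolume of $\PGL(2,\Z)$. Now cover $C$ with finitely many such sets $U$.
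\end{proof}

\begin{prop}\label{p: P-invariant}
The group $G$ is unimodular, and there is a $P$-invariant probability measure on $Z$ with bounded density.
\end{prop}

\begin{proof}
By (D2) and Lemma~\ref{l: Farey}, $\int\delta_u\otimes\nu_u\,d\lambda(u)$ is a $\Pi$-invariant Radon measure. Normalize $\lambda$ so that it is the lift of a probability measure $m_0$ on $Z$. The lift $\tilde m$ of the translate of $m_0$ by $g\in G$ satisfies
\[
\tilde m(B\times C)\le c(C)\,\lambda(Bg^{-1})
\]
for all relatively compact open sets $B\subset G$ and $C\subset T$. If $\DD\subset B\times C$, the left-hand side is at least $1$. So the modular function of $G$ is bounded on one side, and therefore it is trivial.

Thus $\tilde m(B\times C)\le c(C)\lambda(B)$ for all translates of $m_0$. This inequality persists in the weak-$*$ closed convex hull of these translates. That hull contains a fixed point of the amenable group $P$.
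\end{proof}

\subsection{Lipschitz coordinates}\label{ss: Lipschitz}

Let $m$ be any probability measure on $Z$. Take a probability measure $\mu_0$ on $S$, with full support, for which the distributions of $t_1$, $t_2$ and $t_3$ under $m$ are absolutely continuous. Choose a length function on $\Pi$ with $\sum_\gamma e^{-|\gamma|}<\infty$, and let $\mu$ be the probability measure proportional to $\sum_\gamma e^{-|\gamma|}\gamma_*\mu_0$. Every $\gamma\in\Pi$ changes $\mu$ by a factor between $e^{-|\gamma|}$ and $e^{|\gamma|}$.

Fix $o\in S$. The map $x\mapsto\mu([o,x))+\frac12\mu(\{x\})$ is an injection of $S$ into $\R/\Z$. Let $d$ be the induced distance on $S$. Thus $d(x,y)$ is the smaller of the measures of the two arcs from $x$ to $y$, counting the endpoints with weight $\frac12$. The group $\Pi$ acts by bi-Lipschitz maps for $d$. Since $\mu$ has full support, points that are close for $d$ are uniformly close in the usual sense.

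Let $\gamma'$ be the Radon--Nikodym derivative of $\gamma^{-1}_*\mu$ with respect to $\mu$. By the differentiation theorem for measures on the line, for $\mu$-almost every $x$,
\begin{equation}\label{derivative}
\frac{d(\gamma x,\gamma y)}{d(x,y)}\longrightarrow\gamma'(x)\qquad\text{as }d(x,y)\to0,\ y\ne x .
\end{equation}
This is vacuous at the atoms of $\mu$, which are isolated for $d$. For $i=1,2,3$, put
\[
\delta_i(z,g)=\log\gamma(z,g)'(t_i)\qquad(z=(u,t)\in\DD).
\]
These are additive cocycles, defined on a $G$-invariant set of full $m$-measure. They are bounded when $g$ ranges over a compact set.

For $r>0$, let $\QQ_r$ be the partition of $S$ induced by the division of $\R/\Z$ into $\lceil e^r\rceil$ equal arcs, and let $\QQ_r(x)$ be the cell containing $x$. The cells have diameter at most $e^{-r}$, and a set of diameter at most $e^{-r}$ meets at most $5$ cells.

\subsection{Exponents}\label{ss: exponents}

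Now let $m$ be given by Proposition~\ref{p: P-invariant}. For $\ba\in\fa$, Birkhoff's theorem gives limits
\[
\chi_i(z)(\ba)=\lim_{k\to\infty}\frac1k\,\delta_i(z,\exp k\ba)
\]
almost everywhere. If $g\in P$ commutes with $a=\exp\ba$, then
\[
\delta_i(zg,a^k)-\delta_i(z,a^k)=\delta_i(za^k,g)-\delta_i(z,g)
\]
is bounded in $k$. So the limits are invariant by the centralizer of $A$ in $P$. In particular, $\chi_i(\ba)$ is the conditional expectation of $\delta_i(\cdot,a)$ with respect to the $A$-invariant sets, and hence it is linear in $\ba$. We get bounded maps $\chi_i:Z\to\fa^*$. They are $P$-invariant by Mautner's lemma.

For each $i$, the vector $\chi_i(z)$ is zero, or lies on one of the finitely many open rays $\R_{>0}\,\alpha$ ($\alpha\in\Sigma$), or is nonzero and lies on none of them. This divides $Z$ into finitely many $P$-invariant sets. We replace $m$ with its normalized restriction to one of them of positive measure. It is still $P$-invariant and has bounded density. Thus \emph{we assume that, for each $i$, the same case, with the same ray, holds almost everywhere.}

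\begin{lem}\label{l: distortion}
Let $a=\exp\ba\in A$ and $\eta>0$. There is some $r\in(0,1]$ such that, for every large $n$, the following holds for all $z=(u,t)$ outside a set of measure at most $\eta$. Write $\gamma_j=\gamma(z,a^j)$. If $i\in\{1,2,3\}$, $k\le n$, $y\ne t_i$, and $d(\gamma_jt_i,\gamma_jy)\le r$ for $0\le j<k$, then
\[
\left|\log\frac{d(\gamma_kt_i,\gamma_ky)}{d(t_i,y)}-k\,\chi_i(z)(\ba)\right|\le\eta n .
\]
\end{lem}

\begin{proof}
Let $\omega_r(z)$ be the supremum of
\[
\left|\log\frac{d(\gamma_1t_i,\gamma_1y)}{d(t_i,y)}-\delta_i(z,a)\right|
\]
over all $i$ and $y$ with $0<d(t_i,y)\le r$, the empty supremum being $0$. These functions are uniformly bounded, and tend to $0$ almost everywhere as $r\to0$, by \eqref{derivative}. Choose $r$ with $\int\omega_r\,dm\le\eta^2/4$. Then $\sum_{j<n}\omega_r(za^j)\le\eta n/2$ outside a set of measure $\eta/2$. For $n$ large, outside another set of measure $\eta/2$, we have $|\delta_i(z,a^k)-k\chi_i(z)(\ba)|\le\eta n/2$ for all $i$ and $k\le n$. The result follows by adding the estimates of the $k$ steps.
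\end{proof}

\section{Invariant measures}\label{s: invariant}

We keep the measure $m$ of Section~\ref{ss: exponents}. The case $p=e$ of the following proposition says that non-resonance implies invariance. The element $p$ is needed for the root system $A_2$.

\begin{prop}\label{p: non-resonance}
Let $\beta\in\Sigma$, $\bv\in\fs_\beta$, $p\in P$ and $\ba\in\fa$. Suppose that the limit
\[
\bw=\lim_{x\to+\infty}e^{-x}\Ad\big(p\exp(x\ba)\big)^{-1}\bv
\]
exists. Suppose also that, for each $i$, either $\chi_i(\ba)\le0$ almost everywhere, or $\chi_i\notin\R\beta$ almost everywhere. Then $m$ is invariant by $\exp(\R\bw)$.
\end{prop}

\begin{proof}
Assume the contrary. Then there is some $f\in C(Z)$, with $|f|\le1$, such that the continuous function
\[
F(x)=\int f(z\exp(x\bw))\,dm(z)
\]
is not constant on $[0,1]$. We also consider $f$ as a $\Pi$-invariant function on $G\times T$. Choose an integer $b\ge2$ such that the means $F_j$ of $F$ on the intervals $[j/b,(j+1)/b]$ ($0\le j<b$) are not all equal. Let $\bar F$ be the mean of $F$ on $[0,1]$, and put
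\[
c=\frac1{2b}\sum_j|F_j-\bar F|>0,\qquad a=\exp((\log b)\ba),\qquad \bv_k=b^{-k}\Ad(pa^k)^{-1}\bv .
\]
Thus $\bv_k\to\bw$. Take $\kappa>1$ such that $\gamma(z,pa^k)$ is $e^{(\kappa-1)(k+1)}$-Lipschitz for all $z$ and $k\ge0$. Let $J$ be the set of indices $i$ such that $\chi_i\notin\R\beta$ almost everywhere, and fix $\epsilon>0$.

Let $z=(u_0,t)\in\DD$ be random with law $m$. Let $s$ be uniform in $[0,1)$ and independent of $z$. Put $u=u_0\exp(s\bv)$. We estimate how much is learned about $s$ from the observation
\[
o_n=\Big(u,\ \big(\QQ_{\kappa n}(t_i)\big)_{i\in J},\ \big(\QQ_{\epsilon n}(t_i)\big)_{i\notin J}\Big).
\]

\begin{claim}\label{cl: lower}
We have $\liminf_n\bI(s;o_n)/n\ge c^2/4$.
\end{claim}

Write $s=s_k+b^{-k}s'_k$, where $s_k=b^{-k}\lfloor b^ks\rfloor$. Then $s'_k$ is uniform in $[0,1)$ and independent of $(s_k,z)$. Consider
\[
W_k=f\big(u\exp(-s_k\bv)\,pa^k,\ t\big)=f\big(zpa^k\exp(s'_k\bv_k)\big).
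\]
The point $zpa^k$ has law $m$. So, uniformly as $k\to\infty$, $\bE[W_k\mid s_k]$ tends to $\bar F$, and $\bE[W_k\mid s_{k+1}]$ becomes close to $F_j$, where $j=\lfloor bs'_k\rfloor$.

Choose a point in every nonempty cell of our partitions. Let $t'=(t'_1,t'_2,t'_3)$ consist of the points chosen in the three cells recorded by $o_n$. Define $W'_k$ by replacing $t$ with $t'$ in the first expression of $W_k$, taking $W'_k=0$ if $t'\notin T$. Then $W'_k$ is a function of $(s_k,o_n)$.

Let $k<n$ and $\gamma=\gamma(z,pa^k)$. For $i\in J$, we have $d(\gamma t_i,\gamma t'_i)\le e^{-n}$ by the choice of $\kappa$. For $i\notin J$, we have $\chi_i(\ba)\le0$, and the images of $t_i$ and $t'_i$ by $\gamma(z,p)$ are at distance $O(e^{-\epsilon n})$. Apply Lemma~\ref{l: distortion} at the point $zp$, with any $\eta<\epsilon/2$. By induction on $k$, we get $d(\gamma t_i,\gamma t'_i)=O(e^{-\epsilon n/2})$ for all $k<n$, with probability at least $1-\eta$, if $n$ is large.

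The element $\gamma$ moves the point where $f$ is evaluated in $W_k$ into a fixed compact subset of $G\times T$. By uniform continuity, it follows that
\[
\max_{k<n}\bE|W_k-W'_k|\longrightarrow0\qquad\text{as }n\to\infty .
\]
Hence, for $n$ large and $n/2\le k<n$,
\[
\bE\big|\bE[W'_k\mid s_{k+1}]-\bE[W'_k\mid s_k]\big|\ge c .
\]
By \eqref{Pinsker}, $\bI(s_{k+1};o_n\mid s_k)\ge c^2/2$ for these $k$. Claim~\ref{cl: lower} follows from the chain rule.

\begin{claim}\label{cl: upper}
We have $\limsup_n\bI(s;o_n)/n\le3\epsilon$.
\end{claim}

For $i\in J$, the restriction of $\chi_i(z)$ to $\ker\beta$ is nonzero for almost all $z$. By Fubini's theorem, there is some $\ba'\in\ker\beta$ such that $\chi_i(\ba')\ne0$ almost everywhere, for all $i\in J$. The element $h=\exp\ba'$ commutes with $\exp(s\bv)$.

Given $\eta>0$, choose $\theta>0$ such that $|\chi_i(\ba')|\ge\theta$ for all $i\in J$, outside a set of measure $\eta$. Apply Lemma~\ref{l: distortion} to $h$ and $h^{-1}$, with $\min\{\eta,\theta/2\}$ in place of $\eta$, obtaining some $r$ valid for both. Fix a finite partition of $S$ into Borel sets of diameter at most $r$.

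For $j\in\Z$, let $\xi_j$ record $\gamma(zh^j,h)$ and the cells of this partition that contain the three circle coordinates of $zh^j\in\DD$. Let $\hat u_j$ be the $G$-coordinate of $zh^j$, multiplied on the right by $\exp(s\bv)$. Then $\hat u_0=u$, the process $(s,\hat u_j,\xi_j)_j$ is stationary, and
\[
\hat u_{j+1}=\rho\big(\gamma(zh^j,h)\big)\,\hat u_j\,h .
\]
Since $m$ has bounded density and $G$ is unimodular, the conditional laws of $u$ given $s$ have uniformly bounded densities, supported in a fixed compact set. So $\bI(s;u)<\infty$. Put $q=\lceil2\kappa n/\theta\rceil$ and $\Xi=(\xi_{-q},\dots,\xi_q)$. Lemma~\ref{l: sublinear} gives $\bI(s;u,\Xi)=o(n)$.

For $n$ large, there is a set $Z_n\subset Z$, of measure at least $1-3\eta$, where the above bound on $\chi_i(\ba')$ holds, and where the conclusion of Lemma~\ref{l: distortion} holds for $h$ and $h^{-1}$ up to time $q$. Suppose that two points of $Z_n$, with triples $t$ and $\tilde t$, have the same value of $\Xi$. Then they have the same elements $\gamma(\cdot,h^j)$ for $|j|\le q$, and the images of $t_i$ and $\tilde t_i$ by these elements are at distance at most $r$. For $i\in J$, use the lemma in the direction of time in which the exponent of the first point is positive. We get
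\[
d(t_i,\tilde t_i)\le e^{-\theta q/2}\le e^{-\kappa n}.
\]
So $\Xi$ leaves at most $5$ possibilities for $\QQ_{\kappa n}(t_i)$ on $Z_n$. Therefore
\[
\bH\big(\QQ_{\kappa n}(t_i)\mid\Xi\big)\le3\eta\kappa n+O(1)\qquad(i\in J).
\]
For $i\notin J$, we have $\bH(\QQ_{\epsilon n}(t_i))\le\epsilon n+O(1)$. Adding these estimates,
\[
\bI(s;o_n)\le o(n)+9\eta\kappa n+3\epsilon n .
\]
Since $\eta$ is arbitrary, Claim~\ref{cl: upper} is proved.

The number $c$ does not depend on $\epsilon$. So the two claims contradict each other if $\epsilon<c^2/12$.
\end{proof}

\begin{prop}\label{p: invariant}
The measure $m$ is $N$-invariant.
\end{prop}

\begin{proof}
Since $N\subset G_1R$ and $R\subset P$, it is enough to prove that $m$ is $G_1$-invariant. The stabilizer of $m$ in $G_1$ is closed, and its Lie algebra $\fq$ contains a minimal parabolic subalgebra. So $\fq$ is parabolic. Suppose that $\fq\ne\fs$, and let
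\[
\Sigma'=\{\,\alpha\in\Sigma^+\mid\fs_{-\alpha}\not\subset\fq\,\}.
\]
These are the roots of the nilradical of $\fq$. They span $\fa^*$, because this nilradical and its opposite generate the simple algebra $\fs$.

Let $\alpha\in\Sigma'$. Then some $\chi_i$ lies almost everywhere on the ray $\R_{>0}\,\alpha$. Otherwise, Proposition~\ref{p: non-resonance} would apply with $\beta=-\alpha$, $p=e$, $\alpha(\ba)=1$ and any $\bv=\bw\in\fs_{-\alpha}$, giving $\fs_{-\alpha}\subset\fq$. Thus $\alpha$ is a positive multiple of $\int\chi_i\,dm$.

On the other hand, $g\mapsto\int\delta_i(z,g)\,dm(z)$ is a homomorphism of the stabilizer of $m$ to $\R$. So $\int\chi_i\,dm$ vanishes on the coroot of any root $\alpha'$ with $\fs_{\pm\alpha'}\subset\fq$. As $\Sigma'$ spans $\fa^*$, there is no such $\alpha'$. Hence $\Sigma'=\Sigma^+$, and the positive roots lie on at most three rays.

The only irreducible root system of rank at least two with this property is $A_2$. So $\Sigma^+=\{\alpha_1,\alpha_2,\alpha_3\}$ with $\alpha_3=\alpha_1+\alpha_2$. After renumbering the coordinates, $\chi_i\in\R_{>0}\,\alpha_i$ almost everywhere, for $i=1,2,3$.

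Take nonzero vectors $\bv\in\fs_{-\alpha_3}$ and $\by\in\fs_{\alpha_1}$. The vector $[\by,\bv]\in\fs_{-\alpha_2}$ is nonzero, because $\by$ belongs to an $\mathfrak{sl}_2$-triple for which $\bv$ has weight $-1$. For $p=\exp\by$, we have $\Ad(p)^{-1}\bv=\bv-[\by,\bv]$. Choose $\ba$ with $\alpha_1(\ba)=-2$ and $\alpha_2(\ba)=1$. Then
\[
e^{-x}\Ad\big(p\exp(x\ba)\big)^{-1}\bv=e^{-2x}\bv-[\by,\bv]\longrightarrow-[\by,\bv].
\]
Moreover $\chi_1(\ba)<0$, $\chi_3(\ba)<0$ and $\chi_2\notin\R\alpha_3$. Proposition~\ref{p: non-resonance}, with $\beta=-\alpha_3$, gives $[\by,\bv]\in\fq$. This is a contradiction, since $\fq$ contains no nonzero vector of a negative root space.
\end{proof}

\section{Invariant measures produce lattices}\label{s: lattices}

\begin{prop}\label{p: lattice}
There are a subgroup $\Pi'\subset\Pi$, a locally compact group $\widehat H$ containing $N$ as a closed normal subgroup, and a continuous homomorphism $\widehat H\to G$ equal to the identity on $N$, such that $\rho|_{\Pi'}$ lifts to a homomorphism $\Pi'\to\widehat H$ with finite kernel whose image is a lattice.
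\end{prop}

\begin{proof}
By Proposition~\ref{p: invariant}, there is an ergodic $N$-invariant probability measure on $Z$. In this proof, $m$ denotes such a measure; bounded density is no longer needed. Define $\mu$, $d$ and $\delta_i$ for this $m$ as in Section~\ref{ss: Lipschitz}.

Let $Y=(G/N)\times T$. Since $\tilde m$ is invariant by right translations of $N$, there is a Radon measure $\tau$ on $Y$ such that
\begin{equation}\label{tau}
\int f\,d\tilde m=\int_Y\int_Nf(ug,t)\,dg\,d\tau(uN,t)
\end{equation}
for all $f\in C_c(G\times T)$. The measure $\tau$ is $\Pi$-invariant and ergodic. As $N$ is normal, \eqref{tau} shows that $\tilde m$ is also invariant by left translations of $N$ in the first factor.

\begin{claim}\label{cl: Theta}
There is a measurable $\Pi$-equivariant map $\Theta$ of $Y$ to the unit sphere of $L^2(Y,\tau)$, defined almost everywhere.
\end{claim}

Consider the unitary representation $\pi$ of $N$ on $L^2(Z,m;L^2(Y,\tau))$ given by
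\[
(\pi(g)F)(z)=\gamma(z,g)^{-1}F(zg).
\]
An invariant vector extends to a $\Pi$-equivariant and $N$-invariant map on $G\times T$, and so it defines an equivariant map on $Y$. The norm of this map is constant, by ergodicity. Thus, by property (T), it is enough to show that $\pi$ has almost invariant vectors.

By Section~\ref{ss: groups}, there are measurable functions $r_i>0$ on $Z$ such that $\delta_i(z,g)=\log r_i(zg)-\log r_i(z)$ almost everywhere, for each $g\in N$. Fix a relatively compact open identity neighborhood $U\subset G/N$. For $z=(u,t)\in\DD$ and $\epsilon>0$, put
\[
B(z,\epsilon)=\{\,(w,t')\in Y\mid w\in(uN)U,\ d(t'_i,t_i)<\epsilon\,r_i(z)\ \text{for all}\ i\,\},
\]
and let $h(z,\epsilon)=\tau(B(z,\epsilon))$. For almost every $z$ and all small $\epsilon$,
\begin{equation}\label{polynomial}
\epsilon^4\le h(z,\epsilon)<\infty .
\end{equation}
Indeed, $B(z,\epsilon)$ is relatively compact for small $\epsilon$. For the lower bound, divide a compact subset of $Y$ into $O(2^{3j})$ Borel pieces, on each of which $w^{-1}w'\in U$ and the circle coordinates vary by less than $2^{-j}$. The pieces of measure less than $2^{-7j/2}$ have total measure $O(2^{-j/2})$, so \eqref{polynomial} follows from the Borel--Cantelli lemma.

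Let $F_\epsilon(z)$ be the indicator function of $B(z,\epsilon)$ divided by $h(z,\epsilon)^{1/2}$, or zero if $h(z,\epsilon)$ is $0$ or $\infty$. Then $\|F_\epsilon\|\le1$. Fix $g\in N$ and $\theta>0$. By \eqref{derivative}, for almost every $z$ and all small $\epsilon$,
\[
B(zg,e^{-\theta}\epsilon)\subset\gamma(z,g)B(z,\epsilon)\subset B(zg,e^\theta\epsilon).
\]
Hence
\[
\langle\pi(g)F_\epsilon,F_\epsilon\rangle\ge\int\frac{h(z,e^{-\theta}\epsilon)}{h(z,e^\theta\epsilon)}\,dm(z)-o(1)\qquad\text{as }\epsilon\to0,
\]
where undefined quotients are taken to be zero. By \eqref{polynomial} and the monotonicity of $h(z,\cdot)$, for almost every $z$,
\[
\frac1n\int_n^{2n}\log\frac{h(z,e^{-x+\theta})}{h(z,e^{-x-\theta})}\,dx\le16\,\theta+o(1)\qquad\text{as }n\to\infty .
\]
Now use $1-y\le-\log y$ and dominated convergence, and let $\theta\to0$. We obtain, for every $g\in N$,
\[
\frac1n\int_n^{2n}\langle\pi(g)F_{e^{-x}},F_{e^{-x}}\rangle\,dx\longrightarrow1 .
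\]
Integrating in $g$ with respect to a probability measure equivalent to the Haar measure, we find $\epsilon_j\to0$ such that $\|F_{\epsilon_j}\|\to1$ and $\|\pi(g)F_{\epsilon_j}-F_{\epsilon_j}\|\to0$ for almost all $g$. The elements $g$ with this property form a subgroup, which must be $N$. After convolution with a compactly supported continuous probability density, these vectors are almost invariant uniformly on compact sets. This proves Claim~\ref{cl: Theta}.

Equip $G/N$ with a proper left invariant metric. Let $\MM$ be the product of $G/N$ and the unit sphere of $L^2(Y,\tau)$, with the maximum metric. It is complete and separable, and $\Pi$ acts on it by isometries. Let $\sigma$ be the image of $\tau$ by the map $\Psi(w,t)=(w,\Theta(w,t))$.

\begin{claim}\label{cl: finite}
For every compact $C\subset G$ and every unit vector $v\in L^2(Y,\tau)$, only finitely many $\gamma\in\Pi$ satisfy $\rho(\gamma)\in C$ and $\|\gamma v-v\|\le1$. Moreover the open balls of radius $1/2$ in $\MM$ have finite $\sigma$-measure.
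\end{claim}

Approximate $v$ within $1/8$ by its restriction to $(G/N)\times C'$, for some compact $C'\subset T$. If $\|\gamma v-v\|\le1$, then $\gamma C'\cap C'\ne\emptyset$. So the first assertion follows from (D1).

Let $B$ be the ball of radius $1/2$ and center $(w,v)$. Take a compact $C\subset G$ that meets in a set of Haar measure at least $1$ every coset of $N$ at distance at most $1/2$ from $w$. By \eqref{tau}, $\sigma(B)\le\tilde m(B')$, where
\[
B'=\{\,(u,t)\in C\times T\mid\Psi(uN,t)\in B\,\}.
\]
If $\gamma z$ and $\gamma'z$ lie in $B'$, then $\rho(\gamma'\gamma^{-1})\in CC^{-1}$ and $\|\gamma'\gamma^{-1}v-v\|\le1$. So the $\Pi$-orbits meet $B'$ in a bounded number of points, and $\tilde m(B')<\infty$. This proves Claim~\ref{cl: finite}.

The measure $\sigma$ is ergodic. Since $\Pi$ acts by isometries, all of its orbits in the support of $\sigma$ are dense there. Hence the balls of any given radius, centered in the support, have measures bounded away from zero. By Claim~\ref{cl: finite}, the closed balls of radius $1/3$ in the support are totally bounded, and therefore compact.

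Let $\MM_0$ be the set of points of the support that can be joined to a fixed one by a finite chain in the support, with steps of length at most $1/9$. It is open and closed in the support, and its translates by $\Pi$ are equal or disjoint. Let $\Pi'$ be its stabilizer. Applying the Arzel\`a--Ascoli theorem along chains, we see that the isometry group of $\MM_0$ is locally compact and acts properly. Let $H$ be the closure of the image of $\Pi'$ in this group. Its orbits are closed and dense, so $H$ is transitive on $\MM_0$.

The map $\gamma\mapsto\rho(\gamma)N$ extends to a continuous homomorphism $H\to G/N$, $h\mapsto\bar h$, which describes the action on the first coordinate of $\MM_0$. Define
\[
\widehat H=\{\,(g,h)\in G\times H\mid gN=\bar h\,\}.
\]
This group contains $N\equiv N\times\{1\}$ as a closed normal subgroup, with quotient $H$. By Claim~\ref{cl: finite}, the obvious homomorphism $\Pi'\to\widehat H$ has finite kernel and discrete image. That image and $N$ generate a dense subgroup.

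The group $\widehat H$ acts properly and transitively on
\[
\widehat\MM_0=\{\,(u,(w,v))\in G\times\MM_0\mid uN=w\,\}.
\]
Restrict $\tilde m$ to the set of points $(u,t)$ with $\Psi(uN,t)\in\MM_0$, and take its image by $(u,t)\mapsto(u,\Psi(uN,t))$. By \eqref{tau} and Claim~\ref{cl: finite}, this is a nonzero Radon measure on $\widehat\MM_0$. It is invariant by $\Pi'$ and $N$, and hence by $\widehat H$. The quotient by $\Pi'$ of the above set embeds in $Z$, so $\Pi'$ has finite covolume on $\widehat\MM_0$. Thus its image in $\widehat H$ is a lattice.
\end{proof}

\section{Higher rank does not occur}\label{s: proofs}

We need Proposition~\ref{p: list} for polycyclic extensions of lattices.

\begin{lem}\label{l: extension}
Let $E$ be a group with a virtually polycyclic normal subgroup $E_0$ such that $\Lambda=E/E_0$ is a higher rank lattice. For any action of $E$ on $S$, the image in $\Lambda$ of the kernel of the action has finite index.
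\end{lem}

\begin{proof}
Among the orientation preserving subgroups of $E$ whose image in $\Lambda$ has finite index, choose $E'$ so that $E'_0=E'\cap E_0$ has minimal Hirsch length. It is finitely generated. No subgroup $E''$ of finite index in $E'$ maps onto $\Z$. Indeed, such a homomorphism would be nontrivial on $E''\cap E_0$, by Proposition~\ref{p: list}-\eqref{i: ab}. Its kernel would still have image of finite index in $\Lambda$, and would meet $E_0$ in a group of smaller Hirsch length. Consequently, every solvable quotient of $E'$ is finite. The same holds for the subgroups of finite index in $E'$.

First, every orientation preserving action of $E'$ on a circle has a finite orbit. If there is no invariant probability measure, then the action has a factor that is a minimal strongly proximal action on a circle \cite[Section~5.2]{Ghys01}. The amenable normal subgroup $E'_0$ acts trivially on this factor, which contradicts Proposition~\ref{p: list}-\eqref{i: circle}. So there is an invariant probability measure, and the rotation number is a homomorphism. Its image is finite, which gives a finite orbit.

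After passing to a subgroup of finite index, we can thus assume that $E'$ fixes a point of $S$. It remains to see that every orientation preserving action of $E'$ on $\R$ is trivial. Otherwise, restricting to an interval, we get an action without a global fixed point. It has no closed discrete orbit, because $E'$ does not map onto $\Z$. So it is semiconjugate to a minimal action \cite[Lemma~3.5.18]{DNR}. Let $\ol E$ be the image of $E'$ in the minimal action.

By Proposition~\ref{p: list}-\eqref{i: line}, the image of $E'_0$ in $\ol E$ is nontrivial. It is torsion-free and virtually polycyclic, so it contains a nontrivial finitely generated abelian group $B$ that is normal in $\ol E$. The group $B$ preserves a Radon measure on $\R$. Its elements with a fixed point form a normal subgroup of $\ol E$, which fixes the support of the measure pointwise. By minimality, this subgroup is trivial, and $B$ acts freely.

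If $B$ is cyclic, then it is central, and $E'$ acts minimally on the circle $\R/B$. This was excluded above. If $B$ is not cyclic, then its invariant measure is unique up to a factor, and $\ol E$ is conjugate to a group of affine maps. This is also impossible, since $\ol E$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt: circle}]
Take $\Pi'$ and $\widehat H$ from Proposition~\ref{p: lattice}. By the Gleason--Yamabe theorem, $\widehat H$ has an open subgroup $H_1$ that is an extension of a connected Lie group by a compact group. It contains the connected group $N$. Let $\Pi_1\subset\Pi'$ be the preimage of $H_1$, and let $\ol H_1$ be the quotient of $H_1$ by its amenable radical. By Proposition~\ref{p: radical}, $\Pi_1$ maps onto a lattice of $\ol H_1$, with virtually polycyclic kernel.

The composition $H_1\to G\to\ol G_1$ is surjective, because it is surjective on $N$. It is trivial on the amenable radical, so $\ol G_1$ is a simple factor of $\ol H_1$. A lattice in $\ol H_1$ is virtually a product of irreducible lattices in normal subgroups. Hence the image of $\Pi_1$ contains a higher rank lattice $\Lambda$ of a normal subgroup containing $\ol G_1$.

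Apply Lemma~\ref{l: extension} to the preimage of $\Lambda$ in $\Pi_1$. Let $\Pi_0$ be the kernel of the action of $\Pi$ on $S$. We get that $\varpi\rho(\Pi_0)$ contains the projection to $\ol G_1$ of a subgroup of finite index in $\Lambda$. So it is Zariski dense.

Since $\Pi_0$ acts trivially on $T$, (D1) shows that $\rho(\Pi_0)$ is discrete in $G$. It is normalized by $\ol{\rho(\Pi)}$, and hence centralized by the identity component of this group. The image of that component by $\varpi$ centralizes a Zariski dense subgroup of $\ol G_1$, so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{mt: Riemannian} and~\ref{mt: equicontinuous}]
By Section~\ref{ss: Molino}, we can assume that we are given a compact minimal $C^\infty$ $G_0$-foliated space of dimension two. Take $G=L\times K$ as in that section. Suppose that a simple Lie group of real rank at least two embeds locally in $G$. Its projection to $K$ is trivial, because it has no nontrivial finite dimensional unitary representations, even after passing to the universal covering. So its Lie algebra embeds in $\fl$, and therefore in some simple quotient of $\fl$. This quotient has real rank at least two, and defines an epimorphism $\varpi$ as in Theorem~\ref{mt: circle}.

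In particular, $L$ is not amenable, so the leaves are hyperbolic by Proposition~\ref{p: parabolic}. Proposition~\ref{p: development} gives a circle development with $\rho(\Pi)$ dense in $G$. By Theorem~\ref{mt: circle}, $\varpi$ is trivial on $L$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mt: symmetric}]
Fix a base point in the symmetric space. The germs of distinguished submersions of $\FF$ that send their source to the base point form a principal bundle over the manifold, with compact structure group. On a connected component of this bundle, $\FF$ lifts to a Lie foliation whose leaves cover those of $\FF$. Its group $G=L$ is simple, of real rank at least two.

Apply Proposition~\ref{p: development} to any leaf $\LL$ of the lifted foliation, and Theorem~\ref{mt: circle} to the quotient map of $G$ by its center. The identity component of $\ol\Gamma$ lies in the center, which is discrete. So $\Gamma$ is discrete, and $\LL$ is compact. Its projection is an arbitrary leaf of $\FF$.
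\end{proof}

\section{Examples and open problems}\label{s: examples}

\subsection{Homogeneous foliations}\label{ss: homogeneous}

Let $G=\SL(2,\R)^a\times\SL(2,\C)^b$, with $a+b\ge1$. There is a torsion-free irreducible uniform lattice $\Pi$ in $G\times\SL(2,\R)$ \cite{BH}. The quotient of $G\times\mathbb H^2$ by $\Pi$ carries a minimal Lie $G$-foliation by hyperbolic surfaces. So the bound of Theorem~\ref{mt: Riemannian} is attained. It is a bound on each simple factor, since the total real rank $a+b$ is arbitrary.

Similarly, an irreducible uniform lattice in $\SL(3,\R)\times\SU(2,1)$ gives a minimal Lie $\SL(3,\R)$-foliation whose leaves are covered by the complex hyperbolic plane. So negative curvature of the leaves does not, by itself, exclude higher rank.

\subsection{Surface bundles}\label{ss: bundles}

Let $\Lambda$ be a torsion-free uniform lattice in a center-free simple group $\ol G_1$ of real rank at least two. A homomorphism of $\Lambda$ to the mapping class group of a closed oriented surface of genus at least two defines a surface bundle over $\Lambda\backslash\ol G_1$. Its fibers are the leaves of a Lie foliation.

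In the associated circle development, $\Pi$ is the fundamental group of the total space, and an element that acts trivially on $S$ induces the trivial mapping class. By Theorem~\ref{mt: circle}, the kernel of the homomorphism is Zariski dense. By Margulis' normal subgroup theorem, it has finite index in $\Lambda$. This recovers the result of \cite{KM,FM} for these lattices.

\subsection{Theorem~\ref{mt: symmetric} fails for Euclidean leaves}\label{ss: planes}

Let $\mathcal O$ be an order in a quaternion division algebra over $\Q$ that splits over $\R$. Thus $\mathcal O$ is a lattice in $M_2(\R)$. Let $\Lambda$ be a torsion-free subgroup of finite index in its group of units of norm one. After conjugation, $\Lambda$ contains a diagonal matrix $e_0\ne1$ with positive entries.

Let $\SL(2,\R)$ act on $M_2(\R)$ by left multiplication, and let $\R$ act by right multiplication by the real powers of $e_0$. Then $\Pi=\mathcal O\rtimes(\Lambda\times\Z)$ is a torsion-free uniform lattice in
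\[
\widehat H=M_2(\R)\rtimes(\SL(2,\R)\times\R).
\]
The matrices with zero first column form a normal subgroup $\R^2$, with quotient $\R^2\rtimes\GL^+(2,\R)$. This quotient is the identity component of a maximal parabolic subgroup of $\SL(3,\R)$. It acts transitively on $\SL(3,\R)/\SO(3)$, with isotropy group $\SO(2)$.

So the closed $7$-manifold $\Pi\backslash\widehat H/\SO(2)$ has a two-dimensional foliation transversely modeled on $\SL(3,\R)/\SO(3)$. The nonzero elements of $\mathcal O$ are invertible matrices, and so $\Pi$ acts freely on the symmetric space. Hence all leaves are Euclidean planes.

\subsection{Open problems}\label{ss: open problems}

\subsubsection{The Kazhdan groups of rank one}

Can $\mathfrak{sp}(n,1)$, for $n\ge2$, or $\mathfrak f_{4(-20)}$ be the structural Lie algebra of a two-dimensional Riemannian foliation? The argument of Section~\ref{s: lattices} only uses property (T) and an invariant measure. But Claim~\ref{cl: upper} needs the kernel of a root, which is trivial in rank one.

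\subsubsection{Real and complex hyperbolic groups}

Section~\ref{ss: homogeneous} realizes $\mathfrak{so}(2,1)$ and $\mathfrak{so}(3,1)$ with leaves of dimension two. Do $\mathfrak{so}(n,1)$, for $n\ge4$, and $\mathfrak{su}(n,1)$, for $n\ge2$, occur as well? Together with the previous question and Theorem~\ref{mt: Riemannian}, an answer would complete the list of noncompact simple structural Lie algebras in dimension two.

\begin{thebibliography}{99}

\bibitem{AB} J.A. \'Alvarez L\'opez and R. Barral Lij\'o, \emph{Molino's description and foliated homogeneity}, Topology Appl. \textbf{260} (2019), 148--177.

\bibitem{AM} J.A. \'Alvarez L\'opez and M.F. Moreira Galicia, \emph{Topological Molino's theory}, Pacific J. Math. \textbf{280} (2016), 257--314.

\bibitem{BHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, Cambridge Univ. Press, 2008.

\bibitem{BH} A. Borel and G. Harder, \emph{Existence of discrete cocompact subgroups of reductive groups over local fields}, J. Reine Angew. Math. \textbf{298} (1978), 53--64.

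\bibitem{BG} E. Breuillard and T. Gelander, \emph{A topological Tits alternative}, Ann. of Math. \textbf{166} (2007), 427--474.

\bibitem{BRHW} A. Brown, F. Rodriguez Hertz and Z. Wang, \emph{Invariant measures and measurable projective factors for actions of higher-rank lattices on manifolds}, Ann. of Math. \textbf{196} (2022), 941--981.

\bibitem{Candel} A. Candel, \emph{Uniformization of surface laminations}, Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 489--516.

\bibitem{Carriere} Y. Carri\`ere, \emph{Flots riemanniens}, Ast\'erisque \textbf{116} (1984), 31--52.

\bibitem{CFW} A. Connes, J. Feldman and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems \textbf{1} (1981), 431--450.

\bibitem{CW} N. Curien and W. Werner, \emph{The Markovian hyperbolic triangulation}, J. Eur. Math. Soc. \textbf{15} (2013), 1309--1341.

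\bibitem{DH} B. Deroin and S. Hurtado, \emph{Non left-orderability of lattices in higher rank semi-simple Lie groups}, arXiv:2008.10687.

\bibitem{DKN} B. Deroin, V. Kleptsyn and A. Navas, \emph{Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire}, Acta Math. \textbf{199} (2007), 199--262.

\bibitem{DNR} B. Deroin, A. Navas and C. Rivas, \emph{Groups, orders, and dynamics}, arXiv:1408.5805.

\bibitem{DG} L. van den Dries and I. Goldbring, \emph{Globalizing locally compact local groups}, J. Lie Theory \textbf{20} (2010), 519--524.

\bibitem{Epstein} D.B.A. Epstein, \emph{Transversely hyperbolic 1-dimensional foliations}, Ast\'erisque \textbf{116} (1984), 53--69.

\bibitem{FM} B. Farb and H. Masur, \emph{Superrigidity and mapping class groups}, Topology \textbf{37} (1998), 1169--1176.

\bibitem{Geng} A. Geng, \emph{When are radicals of Lie groups lattice-hereditary?}, New York J. Math. \textbf{21} (2015), 321--331.

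\bibitem{Ghys88} \'E. Ghys, \emph{Riemannian foliations: examples and problems}, Appendix E in \cite{Molino}.

\bibitem{Ghys99} \'E. Ghys, \emph{Actions de r\'eseaux sur le cercle}, Invent. Math. \textbf{137} (1999), 199--231.

\bibitem{Ghys01} \'E. Ghys, \emph{Groups acting on the circle}, Enseign. Math. \textbf{47} (2001), 329--407.

\bibitem{Glushkov} V.M. Glushkov, \emph{The structure of locally compact groups and Hilbert's fifth problem}, Amer. Math. Soc. Transl. (2) \textbf{15} (1960), 55--93.

\bibitem{GHL} V. Guirardel, C. Horbez and J. L\'ecureux, \emph{Cocycle superrigidity from higher rank lattices to $\mathrm{Out}(F_N)$}, arXiv:2005.07477.

\bibitem{HMM} G. Hector, S. Matsumoto and G. Meigniez, \emph{Ends of leaves of Lie foliations}, J. Math. Soc. Japan \textbf{57} (2005), 753--779.

\bibitem{Kaimanovich} V.A. Kaimanovich, \emph{Amenability and the Liouville property}, Israel J. Math. \textbf{149} (2005), 45--85.

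\bibitem{KM} V.A. Kaimanovich and H. Masur, \emph{The Poisson boundary of the mapping class group}, Invent. Math. \textbf{125} (1996), 221--264.

\bibitem{Ledrappier} F. Ledrappier, \emph{Positivity of the exponent for stationary sequences of matrices}, Lecture Notes in Math., vol. 1186, Springer, 1986, pp. 56--73.

\bibitem{Margulis} G.A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{MN} G. Meigniez and H. Nozawa, \emph{Rigidity of Lie foliations with locally symmetric leaves}, arXiv:2505.17633.

\bibitem{Molino} P. Molino, \emph{Riemannian foliations}, Progr. Math., vol. 73, Birkh\"auser, 1988.

\bibitem{Raghunathan} M.S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Zimmer84} R.J. Zimmer, \emph{Ergodic theory and semisimple groups}, Birkh\"auser, 1984.

\bibitem{Zimmer88} R.J. Zimmer, \emph{Arithmeticity of holonomy groups of Lie foliations}, J. Amer. Math. Soc. \textbf{1} (1988), 35--58.

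\bibitem{Zimmer91} R.J. Zimmer, \emph{Spectrum, entropy, and geometric data for smooth actions of Kazhdan groups}, Israel J. Math. \textbf{75} (1991), 65--80.

\end{thebibliography}

\end{document}
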